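\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal T_0}
\DeclareMathOperator{\re}{Re}

\title{Global Stability and the Exact Range of Competitive Exclusion
in Malaria Intrahost Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the malaria within-host model of Iggidr, Kamgang, Sallet, and Tewa, in
which a merozoite is lost when it invades a cell. These authors proved global
stability of the endemic equilibrium under a smallness condition on the loss
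term. For one strain and any number of stages we remove this condition. For $n$
strains we characterize the strains that eliminate every set of competitors with
smaller thresholds. This is the case if the strain has at most two stages, or if
one of its stages lasts at least as long as a free merozoite lives, or if an
infected cell yields at least $\rho^*\approx4.92$ times the number of merozoites
used to infect it. All three bounds are optimal. Competitive exclusion is false
in general: with three or more stages and constant recruitment, two strains
coexist on a stable periodic orbit for an open set of parameters.
\end{abstract}

\section{Introduction}
This paper deals with the blood stage of a malaria infection. Free merozoites
invade red blood cells (RBC), the parasite matures through several stages, and
the cell bursts and releases new merozoites. Anderson, May, and Gupta \cite{AMG}
described this cycle by three equations. Iggidr, Kamgang, Sallet, and Tewa
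\cite{IKST} analyzed its extension to strains $j=1,\dots,n$ with $k_j$ stages:
\begin{equation}\label{model}
\left\{\begin{array}{l}
\dot x=\varphi(x)-x\sum_j\beta_jm_j,\\
\dot y_{1,j}=\beta_jxm_j-\alpha_{1,j}y_{1,j},\\
\dot y_{l,j}=\gamma_{l-1,j}y_{l-1,j}-\alpha_{l,j}y_{l,j},\qquad 2\le l\le k_j,\\
\dot m_j=r_j\gamma_{k_j,j}y_{k_j,j}-\mu_{m_j}m_j-u\beta_jxm_j.
\end{array}\right.
\end{equation}
Here $x$, $y_{l,j}$, and $m_j$ are the concentrations of healthy RBC,
parasitized RBC, and merozoites. Each invasion uses $u\ge0$ merozoites, and the
other parameters are positive. The function $\varphi$ is $C^1$, positive on
$[0,x^*)$, and negative on $(x^*,\infty)$. The standard choice is constant
recruitment, $\varphi(x)=\Lambda-\mu_xx$. We omit the gametocytes, which obey
stable linear equations and do not act on the other variables. Set
\[
N_j=r_j\prod_{l=1}^{k_j}\frac{\gamma_{l,j}}{\alpha_{l,j}},\qquad
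\T^j=\frac{\beta_jx^*(N_j-u)}{\mu_{m_j}},\qquad
\mathcal R_0=\max_j\frac{\beta_jx^*N_j}{\mu_{m_j}+u\beta_jx^*}.
\]
Thus $N_j$ is the mean number of merozoites produced by an infected cell, and
$\mathcal R_0>1$ means that some threshold $\T^j$ exceeds $1$.

It is proved in \cite{IKST} that the parasites are cleared if
$\mathcal R_0\le1$. Suppose instead that
\begin{equation}\label{order}
\T^1>1\quad\text{and}\quad \T^1>\T^j\ \text{ for } j\ge2 .
\end{equation}
Then there is an endemic equilibrium $E_1$ with $x=\bar x_1=x^*/\T^1$, at which
only strain $1$ is present. The main theorem of \cite{IKST} says that $E_1$ is
globally asymptotically stable (GAS) among the states containing strain $1$,
provided that
\begin{equation}\label{old}
u\beta_1\varphi(\bar x_1)\le-\mu_{m_1}\max_{[0,x^*]}\varphi' .
\end{equation}
For constant recruitment and $u>0$ this reads $\T^1\le N_1/u$, so strongly
supercritical infections are not covered.

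The case $u=0$ is well understood through Volterra's Liapunov function
\cite{Kor}. De Leenheer and Pilyugin \cite{DP} for one stage, and Browne
\cite{Br} for a continuous age of infection, obtained exclusion in that case
under the sector condition
\begin{equation}\label{S}
(x-\bar x_1)\bigl(\varphi(x)-\varphi(\bar x_1)\bigr)\le0\quad\text{for all }x\ge0 .
\end{equation}
This condition follows from \eqref{old}, and it always holds for constant
recruitment. The loss term is treated in \cite{DS}, in the appendix of
\cite{DP}, and in \cite{DD,KST}. As far as we know, the global results available
for $u>0$ all carry an extra restriction on the parameters, of the same nature
as \eqref{old}. In related models without free parasites, Girel and Richard
showed that infection age preserves generic exclusion \cite{GR1}, whereas an
age structure in the resource allows coexistence \cite{GR2}.

We determine when \eqref{old} can be replaced by \eqref{S}. For one strain it
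always can. For several strains it can, for all $\varphi$ and all competitors,
if and only if strain $1$ has a property (H) concerning its growth in periodic
environments. We give three explicit and optimal conditions for (H). When (H)
fails, oscillations sustained by weaker competitors can eliminate the strain
with the largest threshold. Failure of exclusion through oscillations is a
classical idea \cite{AM}; see \cite{Chem} for a recent chemostat example. Here
it occurs with bilinear incidence and constant recruitment.

Section~2 treats one strain by means of a new Liapunov function. Section~3
contains the results for $n$ strains and the counterexamples.

\section{One strain with $k$ stages}
\subsection{Notation}
We write $z\gg0$ when all entries of $z$ are positive. We drop the index $j$
when only one strain is involved. Put
\[
c=\mu_m,\quad \bar w=\T/x^*,\quad M=\beta m,\quad I=Y_0=xM,\quad
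Y_l=\frac{\alpha_1\cdots\alpha_l}{\gamma_1\cdots\gamma_{l-1}}\,y_l .
\]
Then $\beta N=c\bar w+u\beta$, and \eqref{model} becomes
\begin{equation}\label{nf}
\left\{\begin{array}{l}
\dot x=\varphi(x)-\sum_jI_j,\\
\dot Y_{l,j}=\alpha_{l,j}(Y_{l-1,j}-Y_{l,j}),\qquad 1\le l\le k_j,\\
\dot M_j=(c_j\bar w_j+u\beta_j)Y_{k_j,j}-c_jM_j-u\beta_jI_j .
\end{array}\right.
\end{equation}
Any positive $\alpha_l,\beta,c,\bar w$ arise from a strain of \eqref{model}: take
any $\gamma_l<\alpha_l$ and adjust $r$. The transfer function of a chain is
\[
K(\lambda)=\prod_{l=1}^k(1+\lambda/\alpha_l)^{-1}.
\]
The vector $z=(Y_1,\dots,Y_k,M)^T$ satisfies $\dot z=A(x)z$, where $A(x)$ is an
irreducible Metzler matrix for $x>0$. We have
\begin{equation}\label{L}
\dot L=(\bar w-1/x)\,I\qquad\text{for}\qquad
L=\frac1c\Bigl(M+\beta N\sum_{l=1}^k\frac{Y_l}{\alpha_l}\Bigr).
\end{equation}
Applied to the Perron vector, this shows that the stability modulus of $A(x)$
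has the sign of $\bar w-1/x$.

Nonnegative solutions are bounded. Indeed $x\le\max(x(0),x^*)$, the derivative
of $x+\sum_jY_{1,j}/\alpha_{1,j}$ is $\varphi(x)-\sum_jY_{1,j}$, and the
remaining variables are bounded in turn. For $t>0$ we have $x>0$, and
$z_j\gg0$ if $z_j(0)\ne0$. Moreover
\begin{equation}\label{int}
\int_0^\infty I_j\,dt<\infty\quad\Longrightarrow\quad z_j(t)\to0,
\end{equation}
because $\dot I_j$ is bounded, so that $I_j\to0$, and $z_j$ solves a stable
linear system with input $I_j$.

If a strain has $N>u$, we may choose the units of concentration and time so
that $\bar w=c=1$. We then call it \emph{normalized}. In this case $\bar x=1$ and
\begin{equation}\label{norm}
\dot M=(1+d)Y_k-M-dI,\qquad d=\frac{u}{N-u}.
\end{equation}
We put $b=\varphi(1)$. At the endemic equilibrium $M$ and all the $Y_l$ equal $b$.

\subsection{Global stability}
\begin{theorem}\label{one}
Consider \eqref{model} with $n=1$ and any $k\ge1$, $u\ge0$.
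\begin{enumerate}
\item If $\mathcal R_0>1$ and \eqref{S} holds, then $E_1$ is GAS on the
nonnegative orthant minus the $x$-axis, and the Jacobian matrix at $E_1$ is
Hurwitz.
\item Let $\varphi$, $k$, and $u>0$ be fixed. Then $E_1$ is GAS for all values of
the other parameters with $\mathcal R_0>1$ if and only if $\varphi$ is
nonincreasing on $[0,x^*]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Normalize the strain and let $\Omega=\{0<x<x^*,\ z\gg0\}$. Take a solution with
$z(0)\neq0$. If $x\ge x^*$ for all $t$, then $\dot x\le-I$, so $z\to0$ by
\eqref{int}, while $L$ increases by \eqref{L}. This is impossible. Hence the
solution enters $\Omega$, and it stays there because $\dot x<0$ when $x=x^*$.

Let $g(s)=s-b-b\ln(s/b)$ and define on $\Omega$
\begin{equation}\label{V}
V=\frac{g(xM)}{x}+(1+d)\sum_{l=1}^k\frac{g(Y_l)}{\alpha_l}+(x-1-\ln x)
-b\int_1^x\ln\frac{\varphi(s)}{b}\,\frac{ds}{s^2}.
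\end{equation}
All four terms are nonnegative, the last one by \eqref{S}, and $V$ vanishes only
at $E_1$. We have
\[
\frac{\partial V}{\partial M}=1-\frac bI,\qquad
\frac{\partial V}{\partial x}=1-\frac1x+\frac b{x^2}\ln\frac{I}{\varphi(x)},\qquad
\dot M=(1+d)(Y_k-I)+\Bigl(1-\frac1x\Bigr)I .
\]
Recalling that $Y_0=I$, we obtain
\begin{equation}\label{Vdot}
\begin{split}
\dot V={}&\Bigl(1-\frac1x\Bigr)(\varphi(x)-b)
-\frac b{x^2}\,(I-\varphi(x))\ln\frac I{\varphi(x)}\\
&+(1+d)\,b\Bigl[k+1-\frac{Y_k}{Y_0}-\sum_{l=1}^k\frac{Y_{l-1}}{Y_l}\Bigr].
\end{split}
\end{equation}
The three terms are nonpositive: by \eqref{S}, by monotonicity of the logarithm,
and by the arithmetic--geometric mean inequality. So $E_1$ is stable, and
$x,I,Y_l$ stay bounded away from $0$.

The $\omega$-limit set has no point with $x=x^*$, since the backward orbit of
such a point leaves $\{x\le x^*\}$. It therefore lies in $\Omega$, and
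$\dot V=0$ on it by LaSalle's principle. This gives $I=\varphi(x)$ and
$Y_0=\dots=Y_k$. Along an orbit in the limit set, $x$ is then constant, and so
are $I$, $M$, and the $Y_l$. The limit set is thus $\{E_1\}$.

Now linearize at $E_1$, put $\mu=-\varphi'(1)$, and eliminate the $Y_l$. The
eigenvalues with $\re\lambda\ge0$ are the zeros in that half-plane of
\[
\chi(\lambda)=(\lambda+\mu)\bigl[\lambda+(1+d)(1-K(\lambda))\bigr]+b(\lambda+1).
\]
Under \eqref{S} we have $\mu\ge0$. If $\re\lambda\ge0$ and $\lambda\neq0$, the
bracket has nonnegative real part because $|K(\lambda)|\le1$, and
$(\lambda+1)/(\lambda+\mu)$ has positive real part. Hence $\chi(\lambda)\ne0$.
Also $\chi(0)=b>0$. This proves item~1 and the sufficiency in item~2.

If $\varphi'>0$ at some point of $(0,x^*)$, choose a strain for which $\bar x$ is
that point, so that $\mu<0$. Since $u>0$, we can let $d\to\infty$ with $\bar w$,
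$c$, and the $\alpha_l$ fixed. Then $\chi(-\mu/2)\to-\infty$, so $\chi$ has a
positive zero and $E_1$ is unstable.
\end{proof}

\subsection{Comparison with earlier results}
The Liapunov function of \cite{IKST} contains the Volterra term $g(M)$. Its
derivative has a positive part proportional to $u$, and \eqref{old} serves to
absorb that part. In \eqref{V} we use $g(xM)/x$ instead, and we add the
integral, which gives the second term of \eqref{Vdot} its sign.

The model of \cite{AMG} is the case $k=u=1$, $N=r$, with constant recruitment.
For it, \cite{IKST} weakens \eqref{old} to
$\beta\Lambda\le(\sqrt r+\sqrt{r-1})^2\mu_x\mu_m$. By Theorem~\ref{one},
$\mathcal R_0>1$ is enough.

\section{The general case: $n$ strains}
We write $\av{\cdot}$ for the mean of a periodic function. A continuous positive
periodic function $w$ \emph{clears} a strain if the monodromy matrix of
$\dot z=A(1/w(t))z$ has spectral radius less than $1$. By \eqref{L}, a constant
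$w$ clears the strain exactly when $w>\bar w$.

\begin{definition}
A strain with $N>u$ has \emph{property} (H) if it is cleared by no $w$ with
$\av w<\bar w$.
\end{definition}

In words, the strain survives whenever the RBC level is periodic with harmonic
mean above $\bar x$. The property depends only on $u/N$ and the ratios
$\alpha_l/\mu_m$. The function $\rho\ln\rho/(\rho-1)$ increases from $1$ to
$\infty$ on $(1,\infty)$, so we can define $\rho^*\approx4.92$ by
\[
\rho^*\ln\rho^*=2(\rho^*-1),\qquad\rho^*>1 .
\]

\begin{theorem}\label{main}
Let $u\ge0$ and a strain $1$ with $N_1>u$ be given.
\begin{enumerate}
\item Suppose that strain $1$ has property {\rm(H)}. Then, for every $\varphi$ and
all strains $2,\dots,n$ satisfying \eqref{order} and \eqref{S}, the equilibrium
$E_1$ is GAS on the set of nonnegative states with $z_1\ne0$.
\item Property {\rm(H)} holds in each of the following cases:
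\[
\text{\rm(a) }k_1\le2;\qquad
\text{\rm(b) }\min_l\alpha_{l,1}\le\mu_{m_1};\qquad
\text{\rm(c) }N_1\ge\rho^*u .
\]
\item These bounds are optimal for every $u>0$. Property {\rm(H)} fails for some
strain with $k=3$. For each $\theta>1$ it fails for some strain with
$\min_l\alpha_l=\theta\mu_m$. For each $\rho\in(1,\rho^*)$ it fails for some
strain with $N=\rho u$.
\item Suppose that {\rm(H)} fails for strain $1$. Then there are a function
$\varphi(x)=\Lambda-\mu_xx$, strains $2,\dots,n$ with $\T^1>\T^j>1$, and a
positive solution along which strain $1$ dies out while the other variables
approach a positive periodic solution.
\end{enumerate}
\end{theorem}

In item~1 nothing is assumed about the competitors except \eqref{order}. The
proof occupies sections 3.1--3.5, apart from the case $k=3$ of item~3, which
follows from item~1 and Theorem~\ref{coex} below.

\subsection{Competitive exclusion}
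\begin{proof}[Proof of item 1]
Normalize strain $1$, so that $\bar w_j<1$ for $j\ge2$. The Jacobian matrix at
$E_1$ is block triangular. Its diagonal blocks are the matrix of
Theorem~\ref{one} and the Hurwitz matrices $A_j(1)$, $j\ge2$. Hence $E_1$ is
locally asymptotically stable. This step does not use (H).

Take a solution with $z_1(0)\neq0$. After a time shift, $x(0)>0$ and
$z_1(0)\gg0$. The fundamental matrix $\Phi(t)$ of $\dot z=A_1(x(t))z$ is
nonnegative and $\Phi(t)z_1(0)$ is bounded, so $\|\Phi(t)\|\le C$ for all
$t\ge0$. Choose $\tau>0$ with $C\|e^{\tau A_1(1/2)}\|<1$. We claim that
\begin{equation}\label{harm}
\int_0^T(1-1/x)\,dt\le\tau\qquad\text{for all }T>0 .
\end{equation}
If this fails for some $T$, let $w$ be the $(T+\tau)$-periodic function equal to
$1/x$ on $[0,T)$ and to $2$ on $[T,T+\tau)$. Then $\av w<1$, and the monodromy
matrix has norm less than $1$. Both inequalities survive when the jumps of $w$
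are smoothed on short intervals, which contradicts (H).

By \eqref{L}, the positive function $W=x-\ln x+\sum_jL_j$ satisfies
\[
\dot W=b\Bigl(1-\frac1x\Bigr)+\Bigl(1-\frac1x\Bigr)(\varphi(x)-b)
-\sum_{j\ge2}(1-\bar w_j)I_j .
\]
With \eqref{S} and \eqref{harm} this gives
$\sum_{j\ge2}(1-\bar w_j)\int_0^\infty I_j\,dt\le W(0)+b\tau$. So $z_j\to0$ for
$j\ge2$. If also $z_1\to0$, then $x\to x^*>1$ and $L_1$ eventually increases,
which is absurd. Hence the $\omega$-limit set contains a point with $z_1\ne0$
and $z_2=\dots=z_n=0$. Being closed and invariant, it contains $E_1$ by
Theorem~\ref{one}. Local asymptotic stability now gives convergence to $E_1$.
\end{proof}

\subsection{Explicit conditions}
Let $D=d/dt$. On periodic functions, $(1+D/\alpha)^{-1}$ is convolution with the
probability density $\alpha e^{-\alpha t}$, $t>0$. These operators commute and
preserve positivity. By Jensen's inequality they do not decrease the mean of the
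logarithm. We write $K$ for $K(D)$.

\begin{lemma}\label{test}
A normalized strain fails to have property {\rm(H)} if and only if there is a
smooth positive periodic function $q$ such that the functions
\begin{equation}\label{vw}
v=1+\frac{\dot q}q,\qquad w=\frac1v\Bigl((1+d)\frac{Kq}{q}-d\Bigr)
\end{equation}
are positive and $\av w<1$.
\end{lemma}

\begin{proof}
Suppose that $w_0$ clears the strain and $\av{w_0}<1$. We may take $w_0$ smooth.
The constant $1/2$ gives spectral radius greater than $1$, so some convex
combination $w$ of $w_0$ and $1/2$ gives spectral radius $1$. Clearly $\av w<1$.
The monodromy matrix is positive, and its Perron vector yields a positive
periodic solution. Since $M=wI$, \eqref{norm} reads
\begin{equation}\label{per}
(1+D)(wI)=(1+d)KI-dI .
\end{equation}
Put $q=(1+D)^{-1}I$. Then $I=qv$ and $wI=(1+d)Kq-dq$, which is \eqref{vw}.

Conversely, let $q$ be as stated, with period $T$. Then $I=qv$ satisfies
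\eqref{per}. For small $\sigma>0$ define $w_\sigma$ by
\[
w_\sigma I=(1+D-\sigma)^{-1}\bigl((1+d)K(D-\sigma)-d\bigr)I .
\]
As $\sigma\to0$, $w_\sigma\to w$ uniformly, so $w_\sigma>0$ and
$\av{w_\sigma}<1$. The system $\dot z=A(1/w_\sigma)z$ has a positive solution
with $Y_0=e^{-\sigma t}I$ and $z(T)=e^{-\sigma T}z(0)$. The spectral radius is
therefore $e^{-\sigma T}<1$.
\end{proof}

\begin{proof}[Proof of item 2]
Let $q,v,w$ be positive, periodic, and related by \eqref{vw}. We must show that
$\av w\ge1$. Put $p=Kq$, $s=q/p$, and $h=\dot p/p$. Then
\[
\av v=1,\qquad \av h=0,\qquad \av{\ln s}\le0,\qquad
wv=G(s):=\frac{1+d}s-d>0 .
\]

\emph{Case} (c). Here $0\le d<1$. For $\sigma>0$ let
\[
\psi(\sigma)=2(\sigma-1)-(1+d)\ln\frac{d+\sigma^2}{1+d},\qquad\text{so that}\qquad
\psi'(\sigma)=\frac{2(\sigma-1)(\sigma-d)}{d+\sigma^2}.
\]
We have $\psi(1)=0$. If $d>0$ and $\rho=N/u=1+1/d$, then
$\psi(0)=\rho\ln\rho/(\rho-1)-2\ge0$. Hence $\psi\ge0$, whether or not $d=0$.
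Take $\sigma=(w+v)/2$. Since $d+\sigma^2\ge d+wv=(1+d)/s$, averaging gives
\[
\av w-1=2\av{\sigma-1}\ge-(1+d)\av{\ln s}\ge0 .
\]

For the other two cases, let $F=F(s)$ be continuous and nonnegative on the range
of $s$. We have $w+Fv\ge2\sqrt{FG}$, $v=1+h+\dot s/s$, and
$\av{F(s)\dot s/s}=0$. Therefore
\begin{equation}\label{key}
\av w\ge\av{2\sqrt{FG}-F\,(1+h)} .
\end{equation}

\emph{Case} (a). Take $F=sG=1+d-ds$. From $2/\sqrt s\ge2-\ln s$ we get
\[
2\sqrt{FG}-F\ge F(1-\ln s)=1-(1+d)\ln s+d(s\ln s-s+1)\ge1-(1+d)\ln s .
\]
So \eqref{key} gives $\av w\ge1+d\av{sh}$. If $k=1$, then $s=1+h/\alpha_1$ and
$\av{sh}\ge0$. If $k=2$, then
\[
s=\Pi+\frac{\dot h}{\alpha_1\alpha_2},\qquad
\Pi=\Bigl(1+\frac h{\alpha_1}\Bigr)\Bigl(1+\frac h{\alpha_2}\Bigr).
\]
The factor $1+h/\alpha_1$ equals $p^{-1}(1+D/\alpha_2)^{-1}q$, so it is positive,
and likewise for the other factor. Thus $\Pi-1$ has the sign of $h$, and
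$\av{sh}=\av{(\Pi-1)h}\ge0$.

\emph{Case} (b). Let $\alpha\le1$ be one of the rates, and write
$K=(1+D/\alpha)^{-1}K_-$. The function $\eta=1+h/\alpha=K_-q/p$ is positive with
mean $1$, so $\av{\ln s}\le\av{\ln\eta}\le0$. Since
$1+h=1-\alpha+\alpha\eta\ge\eta^\alpha$, it follows that
\[
\av{\ln(1+h)}\ge\alpha\av{\ln\eta}\ge\av{\ln s}.
\]
Take $F=1+(1+d)(1-f)$, where $f=s$ for $s\le1$ and $f=(1+ds)/(1+d)$ for $s\ge1$.
Using $f(1+h)\ge1+\ln f+\ln(1+h)$ in \eqref{key}, we obtain
\[
\av w-1\ge\av\Psi,\qquad \Psi=2\sqrt{FG}-2+(1+d)\ln(fs).
\]
It remains to check that $F>0$ and $\Psi\ge0$. If $s\le1$, then
$F=1+(1+d)(1-s)$ and $G=1+(1+d)(1-s)/s$. By the Cauchy--Schwarz inequality,
\[
\sqrt{FG}\ge1+(1+d)\frac{1-s}{\sqrt s}\ge1-(1+d)\ln s,
\]
so $\Psi\ge0$. If $s\ge1$, then $F=sG>0$ and $2\sqrt{FG}\ge F(2-\ln s)$ as
before, while $(1+d)\ln f\ge d\ln s$ by concavity. Hence
$\Psi\ge d\,[(s+1)\ln s-2(s-1)]\ge0$.
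\end{proof}

\subsection{Optimality of the constants}
\begin{proof}[Proof of item 3 for $\theta$ and $\rho$]
Let $K_0(\lambda)$ be either $1$ or $(1+\lambda/\theta)^{-1}$. For $d,\tau>0$ put
\[
U(v)=\frac{(1+d)e^{\tau(v-1)}K_0(v-1)-d}{v},\qquad\text{so that } U(1)=1 .
\]
Suppose that for some $v_0\in(0,1)$
\begin{equation}\label{tang}
U>0\ \text{ on }[v_0,1],\qquad U(v_0)<1+U'(1)(v_0-1).
\end{equation}
Consider the $1$-periodic step function of mean $1$ that equals $v_0$ on a
fraction $\delta$ of the period and is constant elsewhere. The mean of $U$ along
it is $1+\delta[U(v_0)-1-U'(1)(v_0-1)]+O(\delta^2)$. Taking $\delta$ small and
mollifying, we get a smooth positive $1$-periodic function $\tilde v$ with
$\av{\tilde v}=1$, $U(\tilde v)>0$, and $\av{U(\tilde v)}<1$.

Let $v(t)=\tilde v(t/T)$ and $q(t)=\exp\int_0^t(v-1)$. As $T\to\infty$,
\[
\frac{(K_0q)(t+\tau)}{q(t)}-e^{\tau(v(t)-1)}K_0(v(t)-1)\longrightarrow0
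\quad\text{uniformly in }t .
\]
When $K_0\neq1$ this follows by dominated convergence, since $\theta>1$ and
$q(t+\tau-a)/q(t)\le Ce^a$ for $a\ge0$, with $C$ independent of $T$. Fix a large
$T>\tau$, and append to $K_0$ a chain of $k'$ stages of rate $k'/(T-\tau)$. As
$k'\to\infty$ the kernel of this chain concentrates at $T-\tau$. By periodicity,
$Kq$ then tends uniformly to $(K_0q)(\cdot+\tau)$. So the function $w$ of
\eqref{vw} is as close to $U(v)$ as we wish, and (H) fails by
Lemma~\ref{test}. We now verify \eqref{tang} in the two cases.

Given $\rho\in(1,\rho^*)$, take $K_0=1$ and $d=1/(\rho-1)$, and define $\tau>0$ by
$(1+d)e^{\tau(v_0-1)}=d+v_0^2$. Then $U>0$ on $[v_0,1]$, $U(v_0)=v_0$, and
$U'(1)=(1+d)\tau-1$. So \eqref{tang} reduces to $(1+d)\tau<2$. This holds for
small $v_0$, because $(1+d)\tau\to\rho\ln\rho/(\rho-1)<2$ as $v_0\to0$.

Given $\theta>1$, take $K_0=(1+\lambda/\theta)^{-1}$ and $\tau=1+1/\theta$. Then
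$U''(1)=(1+d)(1+\theta^{-2})-2d$ is negative for large $d$, so \eqref{tang} holds
for $v_0$ near $1$. For large $k'$ the smallest rate of the chain is $\theta$.
\end{proof}

\subsection{A linear limit system}\label{limit}
Our counterexamples are perturbations of a linear system. We use Fenichel's
theorem \cite{Fen} in the following form. Consider a smooth system
$\dot\xi=X(\xi,\eta,\eps)$, $\eps\dot\eta=H(\xi,\eta,\eps)$. Suppose that
$H(\xi,\eta_0(\xi),0)=0$ and that $\partial_\eta H$ is Hurwitz at these points.
Then, over a compact region and for small $\eps>0$, there is a locally
invariant, exponentially attracting manifold $\eta=\eta(\xi,\eps)$ with
$\eta(\xi,0)=\eta_0(\xi)$. It has any prescribed finite smoothness in $\xi$,
$\eps$, and the parameters.

Call a $T$-periodic solution \emph{regular} if the map sending the initial state
and the parameters to the displacement over time $T$ has a surjective derivative
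there. The flow on the invariant manifold is $C^1$-close to the limit flow, and
the normal multipliers lie inside the unit circle. The implicit function theorem
therefore gives, for small $\eps>0$:
\begin{itemize}
\item[(P1)] a hyperbolic attracting periodic orbit of the limit system yields a
nearby one of the full system;
\item[(P2)] a regular $T$-periodic solution of the limit system yields a nearby
regular $T$-periodic solution of the full system, for nearby parameters.
\end{itemize}

Let $u>0$. Take finitely many strains with given $K_j$, $c_j$, $\bar w_j>0$,
and weights $a_j>0$ with sum $a$. In \eqref{nf} put
\begin{equation}\label{scal}
u\beta_j=\frac1\eps,\qquad \varphi(x)=\frac{a-\eps^2x}{\delta},\qquad
w=\frac1x,\qquad Y_{l,j}=\frac{a_j}\delta(1+\eps\zeta_{l,j})\quad(0\le l\le k_j).
\end{equation}
Then $\T^j=a\bar w_j/\eps^2$, which exceeds $1$ for small $\eps$. In the
variables $(x,\delta z_j)$, the number $\delta$ occurs only in the equation
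$\delta\dot x=a-(\eps^2+\sum_j\delta M_j)x$. So Fenichel's theorem applies as
$\delta\to0$ with $\eps$ fixed. The limit system is
\begin{equation}\label{red}
\left\{\begin{array}{l}
\dot\zeta_{l,j}=\alpha_{l,j}(\zeta_{l-1,j}-\zeta_{l,j}),\qquad 1\le l\le k_j,\\[2pt]
\dot w+c_j(w-\bar w_j)+\zeta_{0,j}-\zeta_{k_j,j}
=\eps\bigl[c_j\bar w_j\zeta_{k_j,j}-(D+c_j)(w\zeta_{0,j})\bigr],\\[2pt]
\sum_ja_j\zeta_{0,j}=-\eps/w .
\end{array}\right.
\end{equation}
Fix an index $j_0$, and use the coordinates $\xi=(w,(\zeta_{l,j})_{l\ge1})$ and
$\eta_j=w(\zeta_{0,j}-\zeta_{0,j_0})$, $j\ne j_0$. Since
$\sum_ja_jw\zeta_{0,j}$ is constant, the weighted sum of the middle equations
gives $\dot w$ as a smooth function of $(\xi,\eta,\eps)$ for $w>0$. Their
differences give
\[
\eps\dot\eta_j=-\eta_j/w+(\text{an affine function of }\xi)+O(\eps).
\]
So Fenichel's theorem applies again as $\eps\to0$. The limit is \eqref{red} with
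$\eps=0$, an affine system $\dot\xi=B\xi+\mathrm{const}$ that we call
$(\Sigma)$. Thus (P1) and (P2), with parameters $(a_j,\bar w_j)$, carry periodic
solutions of $(\Sigma)$ with $w>0$ to positive periodic solutions of
\eqref{model}. One first chooses $\eps$ small, and then $\delta$.

Define
\[
Q_j(\lambda)=\frac{\lambda+c_j}{1-K_j(\lambda)},\qquad Q=\sum_ja_jQ_j .
\]
The homogeneous part of $(\Sigma)$ reduces to
\[
(K_j(D)^{-1}-1)\zeta_{k_j,j}+(D+c_j)w=0,\qquad
\sum_ja_jK_j(D)^{-1}\zeta_{k_j,j}=0 .
\]
Taking the determinant, we find that the characteristic polynomial of $B$ is a
constant multiple of
\begin{equation}\label{char}
Q(\lambda)\prod_j\bigl(K_j(\lambda)^{-1}-1\bigr).
\end{equation}
For imaginary $\lambda\ne0$ we have $|K_j(\lambda)|<1$, and a mode
$e^{\lambda t}$ satisfies $\zeta_{0,j}=-Q_j(\lambda)w$.

\subsection{Extinction of the strain with the largest threshold}
\begin{lemma}\label{span}
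Let $\omega>0$ and $p\ge1$. There is a finite family of pairs $(K_j,c_j)$ such
that every vector of $\mathbb C^p$ is a nonnegative combination of the vectors
$(Q_j(i\nu\omega))_{1\le\nu\le p}$.
\end{lemma}

\begin{proof}
It suffices to show that the convex cone generated by all such vectors is
$\mathbb C^p$. If not, there is $e\in\mathbb C^p\setminus\{0\}$ with
\[
\re\sum_{\nu=1}^p e_\nu\,\frac{i\nu\omega+c}{1-K(i\nu\omega)}\ge0
\]
for all chains $K$ and all $c>0$. Since
$(1+\tau\lambda/k)^{-k}\to e^{-\tau\lambda}$, the same holds for
$K(\lambda)=e^{-\tau\lambda}$ when the denominators do not vanish. Let $\nu$ be
the largest index with $e_\nu\ne0$, and let $\omega\tau\to2\pi/\nu$ from either
side. The terms of lower index stay bounded, whereas
$(1-e^{-i\nu\omega\tau})^{-1}=\frac12-\frac i2\cot(\nu\omega\tau/2)$. Hence
$e_\nu(i\nu\omega+c)$ is real for all $c>0$, which forces $e_\nu=0$.
\end{proof}

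\begin{proof}[Proof of item 4]
Normalize strain $1$. By item~2 we have $u>0$. Let $w_0$ have period
$T=2\pi/\omega$, clear strain $1$, and satisfy $\av{w_0}<1$. These conditions are
open in the uniform norm. So we may assume that
$w_0=\sum_{|\nu|\le p}\hat w_\nu e^{i\nu\omega t}$ with all $\hat w_\nu\ne0$. We
construct competitors that generate this oscillation.

Take the family of Lemma~\ref{span}. Writing minus the sum of its vectors as a
nonnegative combination, we get weights $a_j>0$ with $Q(i\nu\omega)=0$ for
$1\le\nu\le p$. Since $Q(\lambda)\sim a\lambda$ at infinity, there is $p'>p$ with
$Q(i\nu\omega)\ne0$ for $\nu>p'$. The lemma for $p'$ gives a positive
combination $\tilde Q$, built from further strains, with $\tilde Q(i\nu\omega)=0$
for $1\le\nu\le p$ and $\tilde Q(i\nu\omega)=1$ for $p<\nu\le p'$. Replace $Q$
by $Q+\sigma\tilde Q$, with $\sigma>0$ outside a countable set. Then, for
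$\nu\ge1$, $Q(i\nu\omega)=0$ exactly when $\nu\le p$.

Label these strains $2,\dots,n$ and put $\bar w_j=\av{w_0}$. Their system
$(\Sigma)$ has the $T$-periodic solution
\[
w=w_0,\qquad
\zeta_{0,j}=-\sum_{1\le|\nu|\le p}Q_j(i\nu\omega)\hat w_\nu e^{i\nu\omega t}.
\]
We claim that it is regular. Every vector has the form
$\int_0^Te^{(T-t)B}f(t)\,dt$ with $f$ smooth and $T$-periodic. So it suffices to
show that the variational equation with any such forcing has a $T$-periodic
solution, for suitable real variations $a_j'$, $\bar w_j'$ of the parameters.
We expand in Fourier series.
\begin{itemize}
\item For $|\nu|>p$, the number $i\nu\omega$ is not an eigenvalue of $B$, by
\eqref{char}. These modes are solved by the resolvent, which is $O(1/|\nu|)$.
\item For $1\le\nu\le p$, eliminating the $\zeta_{l,j}$ leaves one equation,
which prescribes $\hat w_\nu\sum_ja_j'Q_j(i\nu\omega)$. By Lemma~\ref{span} these
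$p$ equations have a common real solution $(a_j')$. The negative modes follow by
conjugation.
\item For $\nu=0$, choose the mean variations of the $\zeta_{0,j}$ to satisfy the
last equation of \eqref{red}. The first equations then determine those of the
$\zeta_{l,j}$, and $\bar w_j'$ is chosen to satisfy the middle equation.
\end{itemize}
This proves the claim.

By section~\ref{limit}, the model with strains $2,\dots,n$ and constant
recruitment has a positive $T$-periodic solution, with $1/x$ arbitrarily close
to $w_0$ and each $\bar w_j$ arbitrarily close to $\av{w_0}<1$. We may therefore
assume that $1/x$ clears strain $1$ and that $\T^1>\T^j>1$.

Now add strain $1$. With $z_1=0$, the periodic solution gives a fixed point of
the time-$T$ map. The derivative there is block triangular, and its $z_1$-block
has spectral radius less than $1$. So the stable subspace projects onto the
$z_1$-space. The local stable manifold, which is tangent to this subspace,
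therefore contains points with $z_1\gg0$ arbitrarily near the fixed point. The
solution through such a point has the required behavior.
\end{proof}

\subsection{Stable coexistence of two strains}
Exclusion can also fail for an open set of initial states, already with two
strains.

\begin{theorem}\label{coex}
Let $u>0$, $n=2$, $k_1=k_2=k\ge3$, and $\varphi(x)=\Lambda-\mu_xx$. There is a
nonempty open set of parameters with $\T^1>\T^2>1$ for which \eqref{model} has a
hyperbolic attracting periodic orbit in the positive orthant.
\end{theorem}

\begin{proof}
We first use three stages of rate $1$ for strain $1$, and one stage of rate
$c_2$ for strain $2$. Then
\[
Q_1(\lambda)=\frac{(\lambda+c_1)(\lambda+1)^3}{\lambda(\lambda^2+3\lambda+3)},\qquad
Q_2(\lambda)=\frac{(\lambda+c_2)^2}{\lambda}.
\]
From now on $K_j,Q_j,Q$ and their derivatives are evaluated at $\lambda=3i$. For
$c_1=0$ we have $Q_1=(-2+114i)/39$ and $Q_1'=(536-2i)/507$. Fix $c_1>0$ so small
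that $Q_1$ stays in the open second quadrant and $Q_1'$ in the open fourth
quadrant. The argument of $Q_2=2c_2+i(3-c_2^2/3)$ covers $(-\pi/2,0)$ as $c_2$
ranges over $(3,\infty)$. So we can choose $c_2$ and $a_1,a_2>0$ with
$a_1+a_2=1$ and $Q=0$. Then $Q_1-Q_2=Q_1/a_2$. Since $Q_2'=1+c_2^2/9$, the number
$Q'$ lies in the open fourth quadrant. Consequently
\begin{equation}\label{signs}
\kappa_1=\re\frac{Q_2-Q_1}{Q'}>0,\qquad \kappa_2=\re\frac1{Q'}>0,\qquad
\kappa_3=\tfrac12\re(Q_2-Q_1)>0 .
\end{equation}

By \eqref{char}, the characteristic polynomial of $B$ is
\[
\lambda\bigl[a_1(\lambda+c_1)(\lambda+1)^3+a_2(\lambda+c_2)^2(\lambda^2+3\lambda+3)\bigr]
=\lambda(\lambda^2+9)(\lambda^2+b_1\lambda+b_0).
\]
The cubic and constant coefficients of the bracket show that $b_1,b_0>0$. So the
eigenvalues are $0$, $\pm3i$, and two with negative real part. For
$\bar w_1=\bar w_2=1$, take the corresponding spectral coordinates
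$P\in\mathbb R$, $Z=Re^{i\vartheta}\in\mathbb C$, and $\sigma\in\mathbb R^2$,
centered at $w=1$, $\zeta=0$. We scale them so that, on $\{\sigma=0\}$,
\begin{equation}\label{center}
w=1+\re Z,\qquad \zeta_{0,j}=p_j-\re(Q_jZ),\qquad
\zeta_{k_j,j}=p_j-\re(K_jQ_jZ),
\end{equation}
where $p_1=P/a_1$ and $p_2=-P/a_2$.

Now put $\bar w_j=1+\eps\Delta_j$ with $\Delta_1=\kappa_3/4$ and $\Delta_2=0$, so
that $\T^1>\T^2$. On its invariant manifold, \eqref{red} is the preceding linear
system with right-hand sides $\eps f_j+O(\eps^2)$ in the middle equations and
$-\eps/w$ in the last one. Here
\[
f_j=c_j\Delta_j+c_j\zeta_{k_j,j}-(D+c_j)(w\zeta_{0,j})
\]
is computed along the unperturbed flow, and is thus a function of $\xi$. The
transfer functions from the inputs $\eps/w$ and $\eps f_j$ to $w-1$ are
$1/Q(\lambda)$ and $a_j/[(1-K_j(\lambda))Q(\lambda)]$. Their residues at $3i$ give
\begin{equation}\label{Z}
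\dot Z=3iZ+\frac{2\eps}{Q'}\Bigl[\frac1w+\sum_j\frac{a_jf_j}{1-K_j}\Bigr]+O(\eps^2).
\end{equation}
Next, $\ell_j=c_j^{-1}(w-1+\sum_{l\ge1}\zeta_{l,j}/\alpha_{l,j})$ satisfies
$\dot\ell_j=1-w+\eps f_j/c_j+O(\eps^2)$. So $\ell_1-\ell_2$ is a linear first
integral for $\eps=0$, and hence equals $\kappa_4P$. Evaluation on the kernel of
$B$ gives $\kappa_4=3/(a_1c_1)+1/(a_2c_2^2)>0$. Therefore
\begin{equation}\label{P}
\kappa_4\dot P=\eps\,(f_1/c_1-f_2/c_2)+O(\eps^2).
\end{equation}

We average over $\vartheta$, with $\sigma=0$ and $0<R<1$. From \eqref{center},
\begin{gather*}
\av{f_j}=c_j\bigl(\Delta_j+\tfrac12R^2\re Q_j\bigr),\qquad
2\av{e^{-i\vartheta}f_j}=-R\bigl[c_jK_jQ_j+(3i+c_j)(p_j-Q_j)\bigr],\\
2\av{e^{-i\vartheta}/w}=-R\,\Gamma(R),\qquad\text{where}\quad
\Gamma(R)=2\av{\frac{\cos^2\vartheta}{1-R^2\cos^2\vartheta}},\quad\Gamma'(R)>0 .
\end{gather*}
In the time $\eps t$, the averages of \eqref{Z} and \eqref{P} are thus
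\begin{equation}\label{avg}
R'=R\bigl(\kappa_0+\kappa_1P-\kappa_2\Gamma(R)\bigr),\qquad
\kappa_4P'=\kappa_3\bigl(\tfrac14-R^2\bigr),
\end{equation}
where $\kappa_0$ is a real constant. This system has an equilibrium with
$R=1/2$. By \eqref{signs}, its Jacobian matrix has trace
$-\kappa_2\Gamma'(1/2)/2<0$ and determinant $\kappa_1\kappa_3/(2\kappa_4)>0$. So
its eigenvalues $\lambda_\pm$ have negative real parts.

Near this point, the return map to $\{\vartheta=0\}$ has the form
\[
(R,P)\mapsto(R,P)+\tfrac{2\pi}3\eps\,\Theta(R,P,\sigma,\eps),\qquad
\sigma\mapsto S\sigma+O(\eps).
\]
Here $\Theta(R,P,0,0)$ is the vector field \eqref{avg}, and $S$ has spectral
radius less than $1$. The implicit function theorem gives a fixed point for small
$\eps$. Two of its multipliers are $1+\frac{2\pi}3\eps\lambda_\pm+o(\eps)$, and
the other two are close to the eigenvalues of $S$. So \eqref{red} has a
hyperbolic attracting periodic orbit for small $\eps>0$. By (P1), \eqref{model}
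has one for small $\delta$, and it is positive by \eqref{scal}.

Finally, lengthen both chains in \eqref{nf} to $k$ stages by appending stages of
a common large rate. The thresholds are unchanged. The new variables are fast,
with a triangular Hurwitz matrix, so (P1) applies once more. A hyperbolic
attracting orbit persists under small changes of all the parameters.
\end{proof}

\begin{remark}
These systems are bistable, since $E_1$ is locally asymptotically stable by
section~3.1. Whether strain $2$ survives depends on the initial state.
\end{remark}

\begin{remark}
Condition \eqref{old} remains sufficient for exclusion when (H) fails, so our
counterexamples necessarily violate it. If both \eqref{old} and (H) fail, we do
not decide the outcome for a prescribed $\varphi$ and prescribed competitors.
\end{remark}

\section{Conclusion}
With constant recruitment, and more generally under the sector condition, the
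one strain model has a GAS endemic equilibrium whenever $\mathcal R_0>1$. No
restriction on the loss term or on the number of stages is needed.

With several strains, the largest threshold guarantees exclusion of all
competitors exactly when the corresponding strain has property (H). For $u=1$ it
is enough that an infected cell yields five merozoites on average. It is also
enough that free merozoites live no longer than one of the stages. Both
conditions are natural for {\it Plasmodium falciparum}, and neither bounds
$\mathcal R_0$. Without such information, the competitive exclusion principle
holds for one or two stages and can fail from three stages on.

\end{document}
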